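\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{exm}{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Four}{\mathbb{S}'}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Fusion algebras for $G(e,1,n)$]{Fusion algebras for $G(e,1,n)$ via
alternating polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuntz's theorem that Malle's Fourier matrices for the
complex reflection groups $G(e,1,n)$ have integer structure constants and,
after sign changes, define $\Z$-based rings. The structure constants are read
off from the coefficients of an integer Laurent polynomial, and the signs are
given explicitly.
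\end{abstract}

\maketitle

\section{Introduction}

Lusztig attaches a Fourier matrix to each family of unipotent characters of a
finite group of Lie type \cite{Lus}, and Malle \cite{Mal} found analogous
matrices for the complex reflection groups $G(e,1,n)$. Cuntz proved that
Verlinde's formula, applied to Malle's matrices, gives integers, and that the
resulting rings become $\Z$-based rings after sign changes in the basis
\cite[Theorem 5.3]{Cun}. His starting point is the same statement for the
exterior powers of the character table of a cyclic group
\cite[Theorems 4.2 and 4.3]{Cun}. In this note we reprove these theorems, using
only Vandermonde's determinant and the orthogonality of the characters of
$(\Z/e\Z)^d$.

The proof in \cite{Cun} expands Schur functions into tableaux and shows by
counting that a multiple character sum is divisible by $e^nn!$. Two further
computations of this kind give integrality and unitarity for Malle's matrices.
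A second approach is Lacabanne's categorification by tilting modules for
quantum $\mathfrak{gl}_n$ \cite{Lac}, which requires much more theory and also
settles questions of positivity that we do not consider. Here one identity
(Lemma \ref{coef}) gives both unitarity and integrality, with no divisibility of
integers to be checked. A translation carries both over to Malle's matrices. The
signs come from listing the residues modulo $e$ from a suitable starting point.

Several ingredients are not ours. From \cite{Cun} we take the link with
exterior powers, the use of quotients of alternants, and the reflection which
underlies the involution. Evaluating a Verlinde sum by Weyl's character formula
and orthogonality is the classical idea behind the Kac--Walton formula
(\cite[Exercise 13.35]{Kac}, \cite{Wal}), and Lemma \ref{coef} is a form of
it. For a single exterior power, closely related results occur in quantum
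Schubert calculus. Rietsch \cite{Rie} derives the Vafa--Intriligator formula
from the quantum Pieri rule and orthogonality relations for Schur polynomials
at roots of unity, and Gatto \cite{Gat} lets the quantum cohomology ring of a
Grassmannian act on an exterior power. We use no result of these papers.

We first recall the based rings in question and then Malle's matrices. After
that we treat tensor products of exterior powers, and in the last section we
deduce the theorem for $G(e,1,n)$. Statements of \cite{Cun} are numbered as in
the arXiv version.

\section{Based rings}\label{based}

\begin{defi}[{\cite[Definition 2.1]{Cun}}]
Let $R$ be a commutative ring with a finite $\Z$-basis $B=\{b_i\mid i\in I\}$
containing $b_0=1$, and write $b_ib_j=\sum_kN_{ij}^kb_k$. The pair $(R,B)$ is a
\emph{$\Z$-based ring} if $I$ has an involution $i\mapsto\tilde i$ with
\[ N_{\tilde i\tilde j}^k=N_{ij}^{\tilde k},\qquad
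N_{\tilde ij}^0=\delta_{i,j}\qquad (i,j,k\in I). \]
\end{defi}

Let $M\in\C^{I\times I}$ be unitary, and suppose that its column $0$, called
the \emph{unit}, has no zero entry. The functions $b_k(x):=M_{xk}/M_{x0}$ form
an orthonormal basis $B$ of $\C^I$ for the inner product
$\langle f,g\rangle:=\sum_x|M_{x0}|^2f(x)\overline{g(x)}$. Their structure
constants under pointwise multiplication are therefore given by Verlinde's
formula
\begin{equation}\label{verl}
N_{ij}^k=\langle b_ib_j,b_k\rangle
=\sum_{x\in I}\frac{M_{xi}M_{xj}\overline{M_{xk}}}{M_{x0}}.
\end{equation}
If these are integers, then the $\Z$-span $R$ of $B$ is a ring, and we say that
$M$ \emph{defines} $(R,B)$.

Multiplying rows of $M$ by numbers of modulus one does not change $B$.
Multiplying each column $k$ by a sign $\sigma_k$ replaces $b_k$ by
$\sigma_k\sigma_0b_k$. Conjugating $M$ conjugates the $b_k$ and leaves integer
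structure constants unchanged.

\begin{lem}[compare {\cite[Lemma 2.3]{Cun}}]\label{crit}
If $M$ defines $(R,B)$ and complex conjugation permutes $B$, then $(R,B)$ is a
$\Z$-based ring.
\end{lem}

\begin{proof}
Define $\tilde k$ by $b_{\tilde k}=\overline{b_k}$. The first axiom holds
because conjugation is multiplicative. For the second,
$N_{\tilde ij}^0=\langle\overline{b_i}b_j,1\rangle=\langle b_j,b_i\rangle
=\delta_{i,j}$.
\end{proof}

\section{Malle's Fourier matrices}

Fix $e\ge1$ and $n_1,\ldots,n_r\in\{1,\ldots,e\}$, and put
$\zeta:=\exp(2\pi\mathrm{i}/e)$ and $d:=n_1+\cdots+n_r$. Cut $\{1,\ldots,d\}$
into consecutive \emph{blocks} of lengths $n_1,\ldots,n_r$. The group
$W:=S_{n_1}\times\cdots\times S_{n_r}$ permutes the coordinates of $\Z^d$ and
of $G:=(\Z/e\Z)^d$. We write $x\cdot k:=\sum_px_pk_p$ and $\deg x:=\sum_px_p$.
Call $x\in G$ \emph{regular} if no block of $x$ has two equal entries.
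The group $W$ acts freely on the regular elements, and every other element is
fixed by a transposition in $W$.

\subsection{Definition of the matrices}

Let $d=em+1$ and $a:=m\binom e2$. The Fourier matrix $\Four$ is indexed by the
regular $W$-orbits of degree $a$ in $G$. Its entries are
(\cite[4A]{Mal}, \cite[Sections 3.1 and 5]{Cun})
\begin{equation}\label{malle}
\Four_{x,k}:=\frac{(-1)^{m(e-1)}}{\tau^m}
\sum_{y\in Wx}\epsilon(y)\epsilon(k)\,\zeta^{-y\cdot k},\qquad
\tau:=\prod_{0\le u<v<e}(\zeta^u-\zeta^v).
\end{equation}
Here $\epsilon(y):=(-1)^{|\{(p,q)\,\mid\, p<q,\ y_p<y_q\}|}$, where residues are
compared as elements of $\{0,\ldots,e-1\}$. Exchanging two adjacent unequal
entries changes this sign, so
\begin{equation}\label{eps}
\epsilon(wx)=\sgn(w)\epsilon(x)\qquad\text{for $w\in W$ and $x$ regular.}
\end{equation}

For integers $a_1,\ldots,a_r$, let $\mathcal O$ be the orbit in $G$ whose
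$\mu$-th block has the entries $a_\mu,a_\mu+1,\ldots,a_\mu+n_\mu-1$. As in
\cite[Proposition 5.1]{Cun}, the unit of $\Four$ may be any such orbit of
degree $a$. One exists, because adding $1$ to every $a_\mu$ raises the degree
by $d\equiv1\pmod e$.

\begin{rem}
In the language of \cite{Cun}, the blocks are the fibres of a map $\pi$ and
regular means $\pi$-admissible. We take the fibres to be intervals. This is
implicit in \cite{Cun}, where \eqref{eps} is used, and it cannot simply be
dropped: for $e=2$ and fibres $\{1,3\},\{2\}$, formula \eqref{malle} would give
the $1\times1$ zero matrix.
\end{rem}

\subsection{Relation to exterior powers}

In this subsection and in Section \ref{ext}, the numbers $d$ and
$a_1,\ldots,a_r$ are arbitrary. Put $h_\mu:=a_\mu+\lfloor n_\mu/2\rfloor$, and
order the residues in the $\mu$-th block by
\begin{equation}\label{order}
h_\mu\prec h_\mu+1\prec\cdots\prec h_\mu+e-1.
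\end{equation}
Let $E$ be the set of those $x\in G$ whose blocks are strictly increasing for
these orders. It contains exactly one element of each regular orbit. Let
$\rho$ be its element in $\mathcal O$. We lift the elements of $E$ to $\Z^d$ in
any way such that the $\mu$-th block of $\rho$ consists of the integers
$a_\mu,\ldots,a_\mu+n_\mu-1$ in some order.

A Laurent polynomial $F\in\Z[t_1^{\pm1},\ldots,t_d^{\pm1}]$ is
\emph{alternating} if $wF=\sgn(w)F$ for all $w\in W$. We write $F(\zeta^x)$ for
its value at $(\zeta^{x_1},\ldots,\zeta^{x_d})$. For $k\in\Z^d$ put
$t^k:=t_1^{k_1}\cdots t_d^{k_d}$ and
\[ A_k:=\sum_{w\in W}\sgn(w)\,t^{wk}. \]
This is alternating and homogeneous of degree $\deg k$, and $A_k(\zeta^x)$
depends only on $k$ modulo $e$. Since $A_k$ is a product of one determinant for
each block, the matrix
\[ M:=\bigl(e^{-d/2}A_k(\zeta^x)\bigr)_{x,k\in E} \]
equals $\Lambda^{n_1}S\otimes\cdots\otimes\Lambda^{n_r}S$ up to signs of rows
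and columns, where $S:=(\zeta^{uv}/\sqrt e)_{0\le u,v<e}$.

\section{Exterior powers}\label{ext}

\subsection{Integrality of the structure constants}

For a Laurent polynomial $F$, let $[F]_k$ be the sum of the coefficients of all
monomials $t^l$ with $l\equiv k\pmod e$. Orthogonality of the characters of $G$
says that
\begin{equation}\label{orth}
\sum_{x\in G}F(\zeta^x)\zeta^{-x\cdot k}=e^d\,[F]_k.
\end{equation}

\begin{lem}\label{coef}
If $F$ is alternating, $k\in E$ and $X\subseteq G$ is $W$-stable, then
\[ \sum_{x\in E\cap X}F(\zeta^x)\overline{A_k(\zeta^x)}
=\sum_{x\in X}F(\zeta^x)\zeta^{-x\cdot k}. \]
In particular, for $X=G$ the left side equals $e^d[F]_k$.
\end{lem}

\begin{proof}
We have $F(\zeta^x)\overline{A_k(\zeta^x)}
=\sum_{w\in W}F(\zeta^{wx})\zeta^{-(wx)\cdot k}$. The points $wx$ with
$w\in W$ and $x\in E\cap X$ are the regular elements of $X$, each taken once.
At the other elements of $X$, the alternating polynomial $F$ vanishes.
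\end{proof}

\begin{thm}\label{int}
The matrix $M$ is unitary and its column $\rho$ has no zero entry. For
$i,j,k\in E$, the quotient $A_iA_j/A_\rho$ is an alternating Laurent polynomial
with integer coefficients, and the structure constants of $M$ with unit $\rho$
are
\[ N_{ij}^k=[A_iA_j/A_\rho]_k\in\Z. \]
\end{thm}

\begin{proof}
As $[A_j]_k=\delta_{j,k}$ for $j,k\in E$, Lemma \ref{coef} with $F=A_j$ shows
that $M$ is unitary.

By Vandermonde's formula, $A_\rho$ is, up to sign, a monomial times
$\prod(t_q-t_p)$, where $p<q$ range over the pairs in a common block. So
$A_\rho(\zeta^x)\ne0$ for $x\in E$. The factors $t_q-t_p$ are pairwise
non-associate primes of the factorial ring $\Z[t_1^{\pm1},\ldots,t_d^{\pm1}]$.
Each of them divides $A_i$, which vanishes for $t_p=t_q$. Hence
$F:=A_iA_j/A_\rho$ lies in this ring, and it is alternating because $A_i$,
$A_j$ and $A_\rho$ are. By \eqref{verl} and Lemma \ref{coef},
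\[ N_{ij}^k=e^{-d}\sum_{x\in E}F(\zeta^x)\overline{A_k(\zeta^x)}=[F]_k.
\qedhere \]
\end{proof}

\subsection{The involution}

Let $\kappa\in G$ have the constant entry $c_\mu:=2a_\mu+n_\mu-1$ in its
$\mu$-th block. For $k\in E$, let $\tilde k\in E$ be obtained from $\kappa-k$
by sorting each block. Then $\tilde\rho=\rho$, since $u\mapsto c_\mu-u$ maps
$\{a_\mu,\ldots,a_\mu+n_\mu-1\}$ to itself.

\begin{thm}\label{inv}
The functions $b_k(x)=A_k(\zeta^x)/A_\rho(\zeta^x)$ satisfy
$\overline{b_k}=b_{\tilde k}$. Hence $M$ with unit $\rho$ defines a $\Z$-based
ring.
\end{thm}

\begin{proof}
We claim that the permutation which sorts $\kappa-k$ has a sign $\gamma$
independent of $k$. Consider one block and omit the index $\mu$. If $n$ is
even, then $c=2h-1$, so $u\mapsto c-u$ reverses the order \eqref{order}, and
sorting reverses the block. If $n$ is odd, then $c=2h$, so $u\mapsto c-u$ fixes
the least residue $h$ and reverses the order of the others. Sorting then
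reverses either the whole block or its last $n-1$ entries. In every case it is
a product of $\lfloor n/2\rfloor$ transpositions, which proves the claim.

Since $\kappa$ is fixed by $W$, we get
\[ \overline{A_k(\zeta^x)}=A_{-k}(\zeta^x)
=\zeta^{-x\cdot\kappa}A_{\kappa-k}(\zeta^x)
=\gamma\,\zeta^{-x\cdot\kappa}A_{\tilde k}(\zeta^x). \]
Dividing by the same equation for $k=\rho$ gives
$\overline{b_k}=b_{\tilde k}$. Now apply Theorem \ref{int} and
Lemma \ref{crit}.
\end{proof}

For $r=1$ and $a_1=0$, the matrix $M$ is $\Lambda^nS$ up to signs of rows and
columns, and we obtain \cite[Theorems 4.2 and 4.3]{Cun}. Theorem \ref{inv} also
shows that $\overline{b_k}=-b_k$ never occurs. No sign change could repair that
case, which is not discussed in \cite{Cun}.

\begin{exm}
Take $e=4$, $r=1$, $n_1=2$ and $a_1=0$. The order is $1\prec2\prec3\prec0$, so
$E=\{10,20,30,12,13,23\}$ and $\rho=10$. We have $A_{20}/A_\rho=t_1+t_2$ and
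\[ (t_1+t_2)A_{13}=A_{23}+A_{14},\qquad (t_1+t_2)A_{20}=A_{30}+A_{21}. \]
Thus $b_{20}b_{13}=b_{23}+1$, in agreement with $\overline{b_{20}}=b_{13}$, and
$b_{20}^2=b_{30}-b_{12}$.
\end{exm}

\section{The fusion algebras for $G(e,1,n)$}

Let again $d=em+1$ and $a=m\binom e2$, and let the $a_\mu$ be such that
$\deg\rho\equiv a\pmod e$. We index $\Four$ by
$E':=\{x\in E\mid\deg x\equiv a\pmod e\}$.

\begin{lem}\label{slice}
If $F$ is alternating and homogeneous of degree congruent to $a$ modulo $e$,
and $k\in E'$, then
\[ \sum_{x\in E'}F(\zeta^x)\overline{A_k(\zeta^x)}=e^{d-1}[F]_k. \]
\end{lem}

\begin{proof}
The translation $x\mapsto x+(1,\ldots,1)$ multiplies
$F(\zeta^x)\zeta^{-x\cdot k}$ by $\zeta^{\deg F-\deg k}=1$, and it raises
$\deg x$ by $d\equiv1\pmod e$. So the $e$ fibres of $\deg\colon G\to\Z/e\Z$
contribute equally to the sum \eqref{orth}. Apply Lemma \ref{coef} to the fibre
over $a$.
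\end{proof}

We can now prove Cuntz's theorem \cite[Propositions 5.1, 5.2 and
Theorem 5.3]{Cun}, with explicit signs.

\begin{thm}\label{main}
The Fourier matrix $\Four$ is unitary, its column $\rho$ has no zero entry, and
its structure constants with unit $\rho$ are the integers
\[ \epsilon(i)\epsilon(j)\epsilon(k)\epsilon(\rho)\,[A_iA_j/A_\rho]_k
\qquad(i,j,k\in E'). \]
Multiplying the basis element with index $k$ by $\epsilon(k)\epsilon(\rho)$,
for each $k\in E'$, yields a $\Z$-based ring.
\end{thm}

\begin{proof}
Put $M':=\sqrt e\,(M_{xk})_{x,k\in E'}$. Its column $\rho$ has no zero entry by
Theorem \ref{int}. For $i,j\in E'$, the polynomials $A_j$ and $A_iA_j/A_\rho$
both satisfy the hypothesis of Lemma \ref{slice}. The first shows that $M'$ is
unitary, and the second that its structure constants are $[A_iA_j/A_\rho]_k$.

The basis defined by $M'$ consists of the restrictions to $E'$ of the $b_k$
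with $k\in E'$. From $\tilde\rho=\rho$ we get $\deg\kappa\equiv2a$, so
$\deg\tilde k\equiv a$ for $k\in E'$. By Theorem \ref{inv}, conjugation
permutes this basis, and so $M'$ defines a $\Z$-based ring by Lemma \ref{crit}.

Finally, $|\tau|^2=\prod_{u\ne v}|\zeta^u-\zeta^v|=e^e$, whence
$|\tau^m|=e^{(d-1)/2}$. Therefore \eqref{malle} and \eqref{eps} give
\[ \Four_{x,k}=\omega\,\epsilon(x)\epsilon(k)\,\overline{M'_{xk}} \]
with a constant $\omega$ of modulus one. Thus $\Four$ arises from $M'$ by
conjugating, multiplying rows by numbers of modulus one, and multiplying each
column $k$ by $\epsilon(k)$. The theorem follows from the effect of these
operations, described in Section \ref{based}.
\end{proof}

\end{document}
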